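\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rinc}{\mathcal{R}^{\mathrm{inc}}}
\newcommand{\Rcust}{\mathcal{R}^{\mathrm{cust}}}
\newcommand{\optinc}{\mathrm{OPT}^{\mathrm{inc}}}
\newcommand{\optcust}{\mathrm{OPT}^{\mathrm{cust}}}

\title{A Counting Proof of the $1/2$-Approximation\\ for Choice-Based Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nissim, Segev, and Torrico showed that, in a two-sided Multinomial Logit market with pairwise rewards, one can efficiently sample a menu whose expected reward in the \emph{inclusive} model is at least half of the optimum in the \emph{customized} model. Their proof and the concurrent one of El Housni and Hennebelle both round a linear program using reward thresholds. These thresholds are defined by a fixed-point equation and must then be compared with both the program and the algorithm. We give a simpler, self-contained proof in which this analysis is replaced by a single identity. Our rounding never looks at the rewards, and the probability of every match is computed exactly, from the observation that a member of a list either comes first or has exactly one immediate predecessor. As a by-product, the factor $1/2$ holds for each customer-supplier pair separately.
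\end{abstract}

\section{Introduction}

A matching platform cannot assign its users to one another. It decides which suppliers each customer sees, and earns a reward when a customer and a supplier choose each other. When rewards depend on the pair, an additional applicant can be harmful, since she may draw a supplier away from a more valuable match. The platform would therefore like to hide some applicants after seeing who applied. \citet{NST} proved that an efficient algorithm that never hides an applicant can earn half as much as an optimal platform that is allowed to do so.

\paragraph{Informal contributions.}
This paper gives a simpler proof of their theorem. The new ingredient is a random \emph{shortlist} of customers for each supplier, obtained by simulating her preferences and discarding an initial segment of the resulting ranking. With this shortlist, her match probabilities take a closed form from which the factor $1/2$ can be read off.

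\subsection{Model description: Inclusive and customized matching}

\paragraph{Input.}
We are given finite sets $\cC$ of customers and $\cS$ of suppliers. Each pair $(i,j)\in\cC\times\cS$ has a reward $r_{ij}\ge 0$ and preference weights $u_{ij},w_{ij}\ge0$. Every agent also has an outside option, denoted by $0$, whose weight is $u_{i0}=w_{0j}=1$. Choices follow the Multinomial Logit (MNL) model: customer $i$ picks $j$ out of $B\subseteq\cS$, and supplier $j$ picks $i$ out of $D\subseteq\cC$, with respective probabilities
\[
\pi_i(j,B)=\frac{u_{ij}\cdot\one[j\in B]}{1+\sum_{k\in B}u_{ik}}
\qquad\text{and}\qquad
\sigma_j(i,D)=\frac{w_{ij}\cdot\one[i\in D]}{1+\sum_{\ell\in D}w_{\ell j}}\ .
\]
The remaining probability goes to the outside option. We write $\hat w_{ij}=w_{ij}/(1+w_{ij})$, so that $\sigma_j(i,D)\le\hat w_{ij}$ for every $D$.

\paragraph{Step 1: Customers apply.}
The platform fixes a \emph{menu} $M=(M_i)_{i\in\cC}$, where $M_i\subseteq\cS$. Independently, each customer $i$ chooses according to $\pi_i(\cdot,M_i)$. Let $C_j$ be the set of customers who chose supplier $j$, called her \emph{applicants}.

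\paragraph{Step 2: Suppliers respond.}
Each supplier $j$ is shown a set $D_j\subseteq C_j$, and is matched to customer $i$ with probability $\sigma_j(i,D_j)$. In the \emph{inclusive} model, $D_j=C_j$. In the \emph{customized} model, the platform observes $C_j$ and shows a subset $D_j$ maximizing $\sum_i r_{ij}\sigma_j(i,D_j)$.

\paragraph{Objective.}
The expected reward of a menu is $\sum_{i,j}r_{ij}\Pr[i\text{ and }j\text{ are matched}]$. We denote it by $\Rinc(M)$ or $\Rcust(M)$, according to the model, and let $\optinc$ and $\optcust$ be the maxima over all menus. For running times, the input is rational, and we may draw from explicitly given rational distributions.

\subsection{Previous work and open questions}

\paragraph{Earlier guarantees.}
The model goes back to \citet{Ashlagi}, who maximized the number of matches, and to \citet{Torrico}, who allowed supplier-dependent rewards. For pairwise rewards, the first version of \citet{NST} gave a $1/3$-approximation for the customized model and a $(10/539-\epsilon)$-approximation for the inclusive model. \citet{AE} improved the former to $1/2-\epsilon$.

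\paragraph{The threshold proofs.}
The revised version of \citet{NST} attains $1/2$ for an inclusive menu against the customized optimum. After solving a linear relaxation, in which $x_{ij}$ is the probability that $i$ applies to $j$, their proof proceeds as follows for every supplier $j$:
\begin{enumerate}
\item Define a threshold $\tau_j$ as the solution of $\tau_j=\sum_i\hat w_{ij}x_{ij}\,[r_{ij}-\tau_j]^+$, and delete the pairs whose reward does not exceed it.
\item Show that the contribution of $j$ to the relaxation is at most $2\tau_j$.
\item Bound the probability that $j$ picks each remaining customer from below, in terms of the probability that she picks nobody.
\item Combine this bound with the fixed-point equation to show that $j$ earns at least $\tau_j$.
\end{enumerate}
Concurrently, \citet{EH} obtained the same guarantee from a general theorem about MNL choice with random availability, which also covers cardinality constraints and adaptive benchmarks. Without cardinality constraints, their approach gives the simplest earlier proof known to us. It uses a lighter relaxation, but it has the same fixed-point threshold, and it again compares this threshold with both the relaxation and the algorithm.

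\paragraph{Challenge.}
Thresholds enter because low-reward applicants may crowd out valuable ones, by an amount that depends on the entire random set of applicants. Can one control this crowding exactly, so that nothing has to be estimated?

\subsection{Main contributions}

\paragraph{Main result: A proof without thresholds.}
In Section~\ref{sec:proof}, we prove the following theorem, which is Theorem~1.2 of \citet{NST}.

\begin{theorem}\label{thm:main}
There is a polynomial-time randomized algorithm whose output menu $M$ satisfies $\Ex[\Rinc(M)]\ge\frac12\cdot\optcust$.
\end{theorem}

Our relaxation has a variable $y_{ij}$ for the probability of each match, with $\sum_i y_{ij}\le1$. We round it so that, in the inclusive model,
\begin{equation}\label{eq:exact}
\Pr[i\text{ and }j\text{ are matched}]~=~\frac{y_{ij}}{1+\sum_{\ell\in\cC}y_{\ell j}}\ .
\end{equation}
The denominator is at most $2$, and the theorem follows. Thus, all four steps above are replaced by one counting argument, given in Lemma~\ref{lem:supplier}. We also dispense with three other tools of \citet{NST}: the suppliers' choice polyhedron, the linear formulation of MNL assortment optimization, and the decomposition into nested assortments. The only result used without proof is that linear programs are solvable in polynomial time.

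\paragraph{By-product: A guarantee for every pair.}
A reward threshold gives up entirely on the pairs below it. In contrast, identity~\eqref{eq:exact} preserves half of every match probability, which allows for side requirements such as minimum match rates (see Section~\ref{sec:related-results}).

\subsection{Related work}

\paragraph{Ingredients taken from earlier work.}
Our relaxation is that of \citet{NST}, with the supplier constraints weakened to those in the single-customer program of \citet{EH}. The fact that the points of the polyhedron in Section~\ref{sec:customer} can be realized by random assortments is due to \citet{Topaloglu} and \citet{GRS}. Our short proof of it borrows the size-biased sampling device of \citet{Midzuno}. Viewing MNL choice as drawing without replacement is classical \citep{Luce,Plackett}. To our knowledge, the shortlist of Section~\ref{sec:supplier} and its analysis are new.

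\paragraph{Prophet inequalities and contention resolution.}
The threshold method descends from the prophet inequality of \citet{SC}, and was developed for MNL choice by \citet{GB} and \citet{Goyal}. Our shortlist is instead a contention resolution scheme in the spirit of \citet{Alaei} and \citet{CVZ}, although it must be fixed before any application is observed. \citet{LS} derive such schemes from prophet inequalities by linear programming duality. Here, the scheme is constructed directly, and the reward guarantee is its consequence.

\section{Counting-Based Approach}\label{sec:proof}

This section contains the complete proof of Theorem~\ref{thm:main}. Section~\ref{sec:customer} shows how to give a customer prescribed application probabilities, and Section~\ref{sec:lp} presents the relaxation. Section~\ref{sec:supplier} constructs the shortlist of a supplier. Section~\ref{sec:final} puts these parts together, and Section~\ref{sec:related-results} records a few consequences.

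\subsection{Preliminaries: Random menus for one customer}\label{sec:customer}

Fix a customer $i$. For $x\in\mathbb{R}_+^{\cS}$, write $x_0=1-\sum_{j\in\cS}x_j$, and let
\[
P_i~=~\left\{x\in\mathbb{R}_+^{\cS}:\ x_j\le u_{ij}\,x_0\ \text{ for all } j\in\cS\right\}.
\]
This polyhedron contains the vector $(\pi_i(j,B))_{j\in\cS}$ for every $B\subseteq\cS$, because $\pi_i(j,B)\le u_{ij}\pi_i(0,B)$. It is downward-closed, because lowering a coordinate raises $x_0$. Moreover, each of its points has $x_0>0$, since otherwise the constraints would force $x=0$ and hence $x_0=1$.

\paragraph{The random menu.}
Given $x\in P_i$, choose $q_j\in[0,1]$ with $x_j=x_0u_{ij}q_j$ for every $j\in\cS$. Draw a \emph{pivot} $k\in\cS\cup\{0\}$ with probability $x_k$. Put the pivot in $M_i$, unless it is $0$, and add every other supplier $j$ independently with probability $q_j$.

\begin{lemma}\label{lem:customer}
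$\Ex[\pi_i(j,M_i)]=x_j$, for every supplier $j\in\cS$.
\end{lemma}

\begin{proof}
The pivot always lies in $M_i\cup\{0\}$. For every $B\subseteq\cS$ and $k\in B\cup\{0\}$,
\[
\Pr[\text{the pivot is }k\text{ and }M_i=B]~=~u_{ik}\cdot x_0\prod_{j\in B}q_j\prod_{j\in\cS\setminus B}(1-q_j)\ .
\]
Only the factor $u_{ik}$ depends on $k$, so given $M_i=B$, the pivot has distribution $\pi_i(\cdot,B)$. Hence $\Ex[\pi_i(j,M_i)]$ is the probability that the pivot is $j$, which is $x_j$.
\end{proof}

\subsection{A linear relaxation}\label{sec:lp}

Consider the following linear program, which has polynomial size:
\begin{equation}\label{eq:lp}\tag{LP}
\begin{array}{lll}
\max & \displaystyle\sum_{i\in\cC}\sum_{j\in\cS}r_{ij}y_{ij}\\[3ex]
\text{s.t.} & y_{ij}=\hat w_{ij}x_{ij} & \forall\, i\in\cC,\ j\in\cS\\[0.5ex]
& \sum_{i\in\cC}y_{ij}\le1 & \forall\, j\in\cS\\[0.5ex]
& x_{i\cdot}\in P_i & \forall\, i\in\cC
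\end{array}
\end{equation}

\begin{lemma}\label{lem:lp}
Let $y_{ij}$ be the probability that $i$ and $j$ are matched under a menu $M$ in the customized model. Then $(x,y)$ is feasible in~\eqref{eq:lp} for some $x$. In particular, the optimal value of~\eqref{eq:lp} is at least $\optcust$.
\end{lemma}

\begin{proof}
Each supplier is matched at most once, so $\sum_i y_{ij}\le1$. For $i$ and $j$ to be matched, $i$ must apply to $j$, and $j$ then picks $i$ with probability at most $\hat w_{ij}$, whatever set she is shown. We can therefore write $y_{ij}=\hat w_{ij}x_{ij}$ with $0\le x_{ij}\le\pi_i(j,M_i)$. By downward closure, $x_{i\cdot}\in P_i$.
\end{proof}

\subsection{Random shortlists for one supplier}\label{sec:supplier}

Fix a supplier $j$, and omit her index. We are given $x\in[0,1]^{\cC}$, and we set $y_i=\hat w_ix_i$ for $i\in\cC$ and $y_0=1$.

\paragraph{The urn.}
Place all customers and the outside option in an urn. Draw them without replacement, with probabilities proportional to their weights $w$, until $0$ comes out. We use a single property of this process:
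\begin{itemize}
\item[($*$)] If $0$ and a set $D$ of customers are still in the urn, then the next element of $D\cup\{0\}$ to come out has distribution $\sigma(\cdot,D)$, independently of all the draws that precede it.
\end{itemize}
Indeed, whatever was drawn earlier, a draw that lands in $D\cup\{0\}$ does so in proportion to the weights.

\paragraph{The shortlist.}
For a customer $k$, let $T^k$ be the set of customers other than $k$ who are left in the urn when the first of $k$ and $0$ comes out. Let $T^0=\cC$. Independently of the urn, draw a pivot $k\in\cC\cup\{0\}$ with probability $y_k/(1+\sum_{\ell\in\cC}y_\ell)$. The \emph{shortlist} is $T=T^k$.

Informally, a supplier accepts only the first applicant in her ranking, and the shortlist $T^k$ restarts this ranking just after $k$, so that the next applicant gets a turn.

\begin{lemma}\label{lem:supplier}
Let $A\subseteq\cC$ contain each customer $i$ with probability $x_i$, independently of the other customers, the urn, and the pivot. Then, for every $i\in\cC$,
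\[
\Ex[\sigma(i,A\cap T)]~=~\frac{y_i}{1+\sum_{\ell\in\cC}y_\ell}\ .
\]
\end{lemma}

\begin{proof}
Call a customer \emph{good} if she belongs to $A$ and is drawn before $0$, and list the good customers in the order drawn. By~($*$) with $D=\{k\}$, customer $k$ is drawn before $0$ with probability $\hat w_k$, independently of $T^k$. Since $k\notin T^k$, the event that $k$ is good is therefore independent of the set $A\cap T^k$, and its probability is $\hat w_kx_k=y_k$.

Just after a good customer $k$ is drawn, the urn holds exactly $T^k\cup\{0\}$. Given $A$ and the draws so far, property~($*$) with $D=A\cap T^k$ says that the next entry of the list is $i$ with probability $\sigma(i,A\cap T^k)$. Hence $i$ immediately follows $k$ on the list with probability $y_k\,\Ex[\sigma(i,A\cap T^k)]$. Likewise, by~($*$) with $D=A$, she heads the list with probability $\Ex[\sigma(i,A)]=y_0\,\Ex[\sigma(i,A\cap T^0)]$.

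Customer $i$ is good if and only if she heads the list or immediately follows some customer, and these possibilities are mutually exclusive. Thus,
\[
y_i~=~\sum_{k\in\cC\cup\{0\}}y_k\,\Ex[\sigma(i,A\cap T^k)]\ .
\]
Dividing by $1+\sum_{\ell\in\cC}y_\ell$ turns the right-hand side into $\Ex[\sigma(i,A\cap T)]$.
\end{proof}

\subsection{Final algorithm and its analysis}\label{sec:final}

\paragraph{Algorithm.}
\begin{enumerate}
\item Compute an optimal solution $(x,y)$ of~\eqref{eq:lp}.
\item For each supplier $j$, draw a shortlist $T_j$ from the vector $x_{\cdot j}$, as in Section~\ref{sec:supplier}.
\item Independently for each customer $i$, draw $M_i$ from the vector $(x_{ij}\cdot\one[i\in T_j])_{j\in\cS}$, as in Section~\ref{sec:customer}.
\end{enumerate}
The vector in step~3 lies in $P_i$ by downward closure. Steps~2 and~3 make $O(|\cC|\cdot|\cS|)$ random draws, so the algorithm runs in polynomial time. The shortlists serve only to construct the menu, and every supplier still sees all of her applicants.

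\paragraph{Analysis.}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a supplier $j$, and condition on all shortlists. By Lemma~\ref{lem:customer}, each customer $i$ applies to $j$ with probability $x_{ij}\cdot\one[i\in T_j]$, independently of the other customers. In other words, $C_j$ is distributed as $A\cap T_j$, with $A$ as in Lemma~\ref{lem:supplier}. Averaging over the shortlists, that lemma gives identity~\eqref{eq:exact}. Consequently,
\[
\Ex[\Rinc(M)]~=~\sum_{j\in\cS}\frac{\sum_{i\in\cC}r_{ij}y_{ij}}{1+\sum_{\ell\in\cC}y_{\ell j}}
~\ge~\frac12\sum_{j\in\cS}\sum_{i\in\cC}r_{ij}y_{ij}~\ge~\frac12\cdot\optcust\ ,
\]
where the first inequality uses the constraint $\sum_\ell y_{\ell j}\le1$, and the second is Lemma~\ref{lem:lp}.
\end{proof}

The proof also covers negative rewards: by downward closure, an optimal solution of~\eqref{eq:lp} has $y_{ij}=0$ whenever $r_{ij}<0$.

\subsection{Related results}\label{sec:related-results}

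\paragraph{Both models.}
Every menu satisfies $\Rcust(M)\ge\Rinc(M)$. Hence the algorithm is a $1/2$-approximation for each of the two models, and $\optcust\le2\cdot\optinc$. \citet{NST} show that the last factor cannot be lowered, so the constant in Theorem~\ref{thm:main} is best possible.

\paragraph{Pair-by-pair guarantee.}
The derivation of identity~\eqref{eq:exact} uses only the feasibility of $(x,y)$. Applying it to the solution given by Lemma~\ref{lem:lp} yields the next statement.

\begin{corollary}
For every menu $M^*$, there is a random menu $M$ such that each pair is at least half as likely to be matched under $M$ in the inclusive model as under $M^*$ in the customized model.
\end{corollary}

For the same reason, linear side constraints can be added to~\eqref{eq:lp}. Suppose, for example, that the customized platform must match each customer $i$ with probability at least $\alpha_i$, and that these requirements can be met. After adding the constraints $\sum_j y_{ij}\ge\alpha_i$, the algorithm earns at least half of the constrained customized optimum, while matching each customer $i$ with probability at least $\alpha_i/2$.

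\section{Conclusions}

We close with two questions that our argument leaves open.

\paragraph{Cardinality constraints?}
\citet{EH} retain the factor $1/2$ when the sets shown on both sides have bounded size, a setting that we do not treat. It would be interesting to know whether an identity like that of Lemma~\ref{lem:supplier} holds when a supplier sees only a bounded number of her applicants.

\paragraph{Avoiding linear programming?}
Our rounding is elementary, but it starts from a solution of~\eqref{eq:lp}. We do not know whether a simple combinatorial algorithm, such as the greedy one behind the $1/4$-approximation of \citet{NST}, can reach the factor $1/2$.

\end{document}
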